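# A short proof that optimal graph joinings identify the isomorphisms of weighted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoàng, McGoff, Nobel, Xiang and Yi proved that the optimal graph joining linear program decides isomorphism of weighted labeled trees, and that for isomorphic trees its optimal extreme points are exactly the isomorphisms. We give a short direct proof. The edges that a zero-cost joining pairs with an edge of a different weight form a subgraph without leaves, so a tree has no such edges. Birkhoff's theorem then yields an isomorphism greedily. The argument also works for forests and with weaker labels. We include short proofs of the other three main theorems of their paper.

## 1. Introduction

### Definitions

We use the setting of [5]. A *graph* $G=(U,\alpha,\phi_G)$ consists of a finite set $U$, a symmetric function $\alpha:U\times U\to[0,\infty)$ with total sum 1, and a vertex labeling $\phi_G$. Its edges are the pairs of positive weight, and loops are allowed. Put
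$$N(u)=\{u':\alpha(u,u')>0\},\qquad p(u)=\sum_{u'}\alpha(u,u').$$
We assume $p>0$. This is a hypothesis, or a consequence of connectedness, in each theorem of [5] treated here. A second graph is written $H=(V,\beta,\phi_H)$, with $q$ in place of $p$. An *isomorphism* is a bijection $U\to V$ preserving weights and $\phi$.

A *joining* of $G$ and $H$ is a function $\gamma(u,v;u',v')=\gamma(u',v';u,v)\ge0$ on $(U\times V)^2$ such that, with $r(u,v)=\sum_{u',v'}\gamma(u,v;u',v')$,
$$\sum_v r(u,v)=p(u),\qquad \sum_u r(u,v)=q(v), \tag{M}$$
$$\sum_{v'}\gamma(u,v;u',v')=\frac{\alpha(u,u')}{p(u)}\,r(u,v),\qquad \sum_{u'}\gamma(u,v;u',v')=\frac{\beta(v,v')}{q(v)}\,r(u,v). \tag{T}$$
Call $u$ and $v$ *partners* if $r(u,v)>0$. By (M), every vertex has a partner. The joining is *bijective* if every vertex of either graph has exactly one.

A *scheme* $\psi$ on a family $\mathcal G$ gives each graph a vertex labeling $\psi_G$, consisting of $\phi_G$ together with a secondary label. It is *invariant* if isomorphisms preserve it. The *cost* of a joining is the sum of $r(u,v)$ over the pairs with $\psi_G(u)\ne\psi_H(v)$. Thus cost zero means that partners have equal labels. The optimal graph joining (OGJ) problem is to minimize the cost.

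* OGJ *detects* isomorphism for $\mathcal G$ if two members of $\mathcal G$ have a zero-cost joining exactly when they are isomorphic.
* OGJ *identifies* isomorphism for $\mathcal G$ if, for isomorphic members, the extreme points of the set of optimal joinings are exactly the zero-cost bijective joinings.

The *multiweight* of a vertex is the multiset of weights of its incident edges.

**Theorem 1** ([5, §4.3]). *With the multiweight as secondary label, OGJ detects and identifies isomorphism for the family of all weighted labeled trees with at least two vertices.*

### Previous work

Of the four theorems in the main results section of [5], Theorem 1 has the longest proof, and it underlies that paper's examples with nontrivial automorphisms. That proof [5, §9.5] is the only one I know. The sequel [8] studies the complementary question of disjointness.

The proof in [5] is an induction that deletes all leaves. It treats single edges and stars separately, and shows that a joining restricts to a joining of the trimmed trees. It uses the label processes of the random walks to show that the new multiweights still agree. It then builds and verifies an auxiliary joining of the original trees, and applies Birkhoff's theorem to that joining.

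The closest classical result is due to Tinhofer [7]. The doubly stochastic matrices commuting with the adjacency matrix of an unweighted tree are the convex combinations of its automorphisms. Arvind, Köbler, Rattan and Verbitsky [2] extended this to all graphs identified by color refinement. These results concern unweighted graphs and variables indexed by pairs of vertices, whereas a joining is indexed by pairs of edges. We do not use them.

### What is new

Sections 2 and 3 prove Theorem 1 using only Birkhoff's theorem and elementary convexity. The new idea is Step 1 of Section 3. It removes the leaf deletion, the restricted and auxiliary joinings, the random walks and the special cases. What remains is to grow a covering map along a tree, a classical device (see [1, 6]).

The proof also gives more than Theorem 1:

* Only one of the two graphs needs to be a tree, provided the other is connected (Theorem 4).
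* Forests need no extra label, whereas [5] adds the total weight of the component (Theorem 5).
* The multiweight can be replaced by two numbers, the degree and the weighted degree. Neither suffices alone (Section 4).

Section 5 proves the other three main theorems of [5] at full strength. No result of [5] is assumed anywhere.

## 2. Two standard lemmas

Summing (T) and using (M) gives
$$\sum_{v,v'}\gamma(u,v;u',v')=\alpha(u,u'),\qquad \sum_{u,u'}\gamma(u,v;u',v')=\beta(v,v'). \tag{E}$$
So if $\gamma(u,v;u',v')>0$, then $uu'$ and $vv'$ are edges. Also, by symmetry, both $(u,v)$ and $(u',v')$ are then pairs of partners.

For an isomorphism $f$, let $\gamma_f(u,f(u);u',f(u'))=\alpha(u,u')$, with all other values zero. For an invariant scheme this is a zero-cost bijective joining. Conversely, by (E), every zero-cost bijective joining has this form, with $f$ its partner map. Say that $\gamma$ *contains* $f$ if $\operatorname{supp}\gamma_f\subseteq\operatorname{supp}\gamma$.

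**Lemma 2** (cf. [5, §8.2]). *For an invariant scheme, OGJ detects and identifies isomorphism for $\mathcal G$ if and only if every zero-cost joining of two members of $\mathcal G$ contains an isomorphism.*

*Proof.* The zero-cost joinings of $G$ and $H$ form a polytope $Z$, defined by linear equations and nonnegativity. When $Z$ is nonempty, it is the optimal set.

Suppose every zero-cost joining contains an isomorphism. Detection is immediate. By (E), $\gamma_f$ is the only joining supported in $\operatorname{supp}\gamma_f$, so it is extreme. If $\gamma\in Z$ contains $f$, then $\gamma\pm\varepsilon(\gamma-\gamma_f)\in Z$ for small $\varepsilon>0$. So $\gamma$ is extreme only if $\gamma=\gamma_f$.

Conversely, under detection and identification, each $\gamma\in Z$ is a convex combination of joinings $\gamma_f$. It contains every $f$ whose coefficient is positive. ∎

Birkhoff's theorem [3] states that a nonnegative matrix whose row and column sums are all 1 is a convex combination of permutation matrices. Call a nonnegative matrix with no zero row or column *balanced* if the row and the column through any positive entry have equal sums.

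**Lemma 3.** *In a balanced matrix, every positive entry belongs to a bijection from rows to columns that uses only positive entries.*

*Proof.* Divide each positive entry by the common sum of its row and its column. All row and column sums become 1, so the matrix is square and Birkhoff's theorem applies. Take a permutation in the decomposition that uses the given entry. ∎

## 3. Proof of Theorem 1

Multiweights are invariant, so by Lemma 2 it suffices to prove the following.

**Theorem 4.** *Let $G$ be a tree and $H$ a connected graph, with multiweights as secondary labels. Then every zero-cost joining $\gamma$ of $G$ and $H$ contains an isomorphism.*

*Proof.* Partners $u,v$ have equal multiweights, so $p(u)=q(v)$. By (T), the matrix
$$A_{u,v}(u',v')=\frac{p(u)}{r(u,v)}\,\gamma(u,v;u',v'),\qquad u'\in N(u),\ v'\in N(v),$$
has row sums $\alpha(u,u')$ and column sums $\beta(v,v')$.

**Step 1: every $A_{u,v}$ is balanced.** Call an edge $uu'$ of $G$ *bad* if $\gamma(u,v;u',v')>0$ for some $v,v'$ with $\beta(v,v')\neq\alpha(u,u')$. Since $\gamma$ is symmetric, this does not depend on the order of $u$ and $u'$. We must show that no edge is bad.

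Otherwise the bad edges form a nonempty forest, so some vertex $u$ lies on exactly one bad edge $uu'$. Take $v,v'$ as in the definition and put $a=\alpha(u,u')$. Since $u$ and $v$ have equal multiweights, $A_{u,v}$ has as many rows of sum $a$ as columns of sum $a$. These rows and these columns therefore have the same total.

The positive entry $(u',v')$ lies in these rows but outside these columns. Hence some positive entry $(u'',v'')$ lies in these columns but outside these rows. That is,
$$\alpha(u,u'')\ne a=\beta(v,v'').$$
So $uu''$ is a second bad edge at $u$, a contradiction.

**Step 2: grow a map $f:U\to V$.** Root $G$ anywhere and send the root to any of its partners. Now visit the vertices, parents before children. When we reach $u$, its image $f(u)$ is already defined and is a partner of $u$. If $u$ has a parent $w$, the entry $(w,f(w))$ of $A_{u,f(u)}$ is positive, by the choice made at $w$ and the symmetry of $\gamma$.

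By Lemma 3, there is a bijection $N(u)\to N(f(u))$ that uses only positive entries of $A_{u,f(u)}$ and sends the parent $w$, if any, to $f(w)$. Define $f$ on the children of $u$ by this bijection.

The resulting map sends each $N(u)$ bijectively onto $N(f(u))$, and
$$\gamma(u,f(u);u',f(u'))>0\quad\text{for every edge }uu'. \tag{1}$$

**Step 3: $f$ is an isomorphism.** The image of $f$ is closed under taking neighbors and $H$ is connected, so $f$ is onto. It is then injective, because $q>0$ and
$$\sum_u q(f(u))=\sum_u p(u)=1=\sum_v q(v).$$
As $f(N(u))=N(f(u))$, it preserves edges and non-edges. It preserves weights by (1) and Step 1, and labels because $u$ and $f(u)$ are partners. By (1), $\gamma$ contains $f$. ∎

This completes the proof of Theorem 1.

## 4. Forests and weaker labels

**Theorem 5.** *OGJ detects and identifies isomorphism for weighted labeled forests without isolated vertices, with secondary label either the multiweight or just the pair $(|N(u)|,p(u))$.*

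*Proof.* The multiweight determines the pair. By Lemma 2, it suffices to find an isomorphism contained in a joining $\gamma$ that has cost zero for the pair.

Step 1 applies to forests. Beyond $p(u)=q(v)$, it uses equality of multiweights only for a vertex $u$ on exactly one bad edge $uu'$ and a partner $v$ of $u$. There, this equality is automatic.

Indeed, every row of $A_{u,v}$ other than $u'$ has all its mass in columns whose sum equals its own. So if $k$ of these rows have sum $b$, at least $k$ columns have sum $b$. Thus the multiweight of $u$, with one element removed, is contained in that of $v$. The two multiweights have the same size and the same sum, so they are equal. Hence every $A_{u,v}$ is balanced.

Suppose components $S$ of $G$ and $T$ of $H$ contain a pair of partners. Step 2, started at that pair, gives a map $S\to T$ that is bijective on neighborhoods, hence onto. It sends paths to walks without immediate reversals. In a tree these are paths, so the map is injective. It preserves weights and labels, and in particular $p(S)=q(T)$.

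By (M), the matrix $(r(S\times T))_{S,T}$ has row sums $p(S)$ and column sums $q(T)$, so it is balanced. Lemma 3 pairs off the components. The union of the corresponding maps is an isomorphism contained in $\gamma$. ∎

**Neither number suffices alone.** Given two trees, pair up the sides of their bipartitions. Set $\gamma(u,v;u',v')=2\alpha(u,u')\beta(v,v')$ when $u,v$ lie on paired sides, and $\gamma=0$ otherwise. Each side has mass $1/2$, so $r(u,v)=2p(u)q(v)$ on paired sides and $\gamma$ is a joining. It has cost zero for each of the following non-isomorphic pairs, with $\phi$ constant.

* *Degree alone.* Take the three-vertex paths with weights proportional to $(1,1)$ and $(1,2)$.
* *Weighted degree alone.* Take the path with weights $(3,1,2,2,1,3)/24$, and the tree with three legs, each weighted $(1,3)/24$ from the center outward. In both trees the weighted degree is $3/24$ on one side and $4/24$ on the other. These trees come from extremal $3\times4$ doubly stochastic arrays; cf. [4].

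## 5. The other main theorems of [5]

Theorem 6 is proved by propagating uniqueness of partners along edges. The proofs of Theorems 7 and 8 follow the plans in [5] in shortened form. In Theorem 8, Lemma 3 replaces a verification of Hall's condition.

**Theorem 6** ([5, §4.1]). *Let $\mathcal G$ be a family of connected graphs with an invariant scheme. Suppose that in each graph $\psi$ is injective on every neighborhood and some label occurs exactly once. Then OGJ detects and identifies isomorphism for $\mathcal G$.*

*Proof.* Let $\gamma$ have cost zero, and let $v_*$ have a label that is unique in $H$. Any partner of $v_*$ has no other partner.

Suppose $u$ has exactly one partner $v$, and let $u'\in N(u)$. For any partner $v'$ of $u'$, (T) gives $w$ with $\gamma(u',v';u,w)>0$. Then $w=v$, so $v'\in N(v)$. Only one vertex of $N(v)$ can carry the label of $u'$, so $u'$ also has exactly one partner.

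By connectedness this holds throughout $G$, and likewise throughout $H$. So $\gamma$ is bijective, and Lemma 2 applies. ∎

Let $\psi_G^*(u)$ be the law of the sequence of $\psi_G$-labels along the random walk started at $u$, with transition probabilities $\alpha(w,w')/p(w)$.

**Theorem 7** ([5, §4.2]). *The schemes $\psi$ and $\psi^*$ have the same zero-cost joinings. Hence the optimal cost is positive for one exactly when it is for the other, and OGJ detects and identifies isomorphism with one exactly when it does with the other.*

*Proof.* Let $\gamma$ have cost zero for $\psi$. Start the chain with transition probabilities $\gamma(x;y)/r(x)$ at a pair of partners $(u,v)$. By (T), its coordinates are the random walks from $u$ and from $v$. It stays on pairs of partners, so the two label sequences coincide and $\psi_G^*(u)=\psi_H^*(v)$. Conversely, $\psi^*$ determines $\psi$.

Detection depends only on the sets of zero-cost joinings. Given detection, so does identification. ∎

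### Gluing

Take connected graphs $G_i=(U_i,\alpha_i,\phi_i)$, $1\le i\le k$, and a finite set $M$, all disjoint. A *leaf* is a vertex with exactly one neighbor, different from itself and called its *base*. In each $G_i$, choose a set $L_i$ of leaves such that the *core* $C_i=U_i\setminus L_i$ is nonempty. Choose maps $\pi:L_i\to M$ under which leaves with the same base have distinct images.

A *gluing along $M$* is a graph $G$ on $M\cup C_1\cup\dots\cup C_k$ obtained as follows. Multiply each $\alpha_i$ by some $\mu_i>0$, identify each $\ell\in L_i$ with $\pi\ell$, and put arbitrary symmetric nonnegative weights on $M\times M$, subject to total weight 1.

Extend $\pi$ by the identity on $C_i$. Since $G_i$ is connected and $C_i\neq\emptyset$, the bases of the leaves in $L_i$ lie in $C_i$. For $u\in C_i$,
$$\pi:N_{G_i}(u)\to N_G(u)\ \text{is a bijection that multiplies edge weights by }\mu_i. \tag{2}$$

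A family $\mathcal F$ with scheme $\tilde\psi$ has a *$\mathcal G$-magic decomposition* if each $G\in\mathcal F$ is a gluing of members of $\mathcal G$ along some set $M_G$, subject to the conditions below. Here "determines" means by one rule for all of $\mathcal F$.

* (a) $\tilde\psi_G(u)$ determines whether $u\in M_G$.
* (b) $\tilde\psi_G$ is injective on $M_G$.
* (c) For $u\in C_i$, $\tilde\psi_G(u)$ determines $\psi_{G_i}(u)$.
* (d) For $\ell\in L_i$ with base $u$, the pair $(\tilde\psi_G(\pi\ell),\tilde\psi_G(u))$ determines $\psi_{G_i}(\ell)$.
* (e) For $u\in C_i$, $\tilde\psi_G(u)$ determines $\mu_i$.

**Theorem 8** ([5, §4.4]). *Let $\psi$ and $\tilde\psi$ be invariant, and let $\mathcal F$ have a $\mathcal G$-magic decomposition. If OGJ detects and identifies isomorphism for $\mathcal G$, then it does so for $\mathcal F$.*

*Proof.* Let $\gamma$ be a zero-cost joining of $G,H\in\mathcal F$. Write $H_j$, $D_j$, $\nu_j$ for the pieces, cores and multipliers of $H$, and use $\pi$ for its gluing maps too. By (a) and (b), each vertex of $M_G$ has exactly one partner, which lies in $M_H$, and vice versa. This gives a bijection $g:M_G\to M_H$. By (M), the matrix $R_{ij}=r(C_i\times D_j)$ therefore has row sums $p(C_i)$ and column sums $q(D_j)$.

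*Cutting.* Suppose $R_{ij}>0$. For edges $uu'$ of $G_i$ and $vv'$ of $H_j$, put
$$\delta(u,v;u',v')=c\,\gamma(\pi u,\pi v;\pi u',\pi v'),$$
and put $\delta=0$ elsewhere. Choose $c>0$ to make the total 1. We check that $\delta$ is a joining of $G_i$ and $H_j$.

By (a), a pair $(u,v)$ of positive $\delta$-mass consists of two core vertices or of two glued leaves. At a pair of core vertices, (T) is inherited from $\gamma$ by (2). At a pair of leaves, (T) holds because all mass goes to the pair of bases.

For (M), let $s(u)=\sum_{v,u',v'}\delta(u,v;u',v')$, and let $p_i$ be the weighted degree in $G_i$. Summing (T) over $v$ gives
$$\sum_{v,v'}\delta(u,v;u',v')=\alpha_i(u,u')\,s(u)/p_i(u).$$
The left side is symmetric in $u,u'$, so $s/p_i$ is constant on the connected graph $G_i$. Both $s$ and $p_i$ sum to 1, so $s=p_i$. The same argument applies to $H_j$.

By (c) and (d), $\delta$ has cost zero. By Lemma 2, it contains an isomorphism $f_{ij}:G_i\to H_j$. Thus
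$$\gamma(\pi u,\pi f_{ij}(u);\pi u',\pi f_{ij}(u'))>0\quad\text{for every edge }uu'\text{ of }G_i. \tag{3}$$
In particular, $f_{ij}(C_i)=D_j$. By (e), $\mu_i=\nu_j$, so (2) gives $p(C_i)=q(D_j)$. Hence $R$ is balanced.

*Assembling.* Lemma 3 gives a bijection $\sigma$ with all $R_{i\sigma(i)}>0$ (the empty bijection if there are no pieces). Let $f$ equal $g$ on $M_G$ and $f_{i\sigma(i)}$ on $C_i$. This is a bijection sending each vertex to a partner, so it preserves labels.

By (3) and the uniqueness of partners on $M_G$, we have $f\pi=\pi f_{i\sigma(i)}$ on all of $U_i$. So $f$ preserves the weight of each edge coming from a piece, and (1) holds for that edge. By (E), the same is true for edges inside $M_G$. Both graphs have total weight 1, so $H$ has no further edges. Thus $f$ is an isomorphism contained in $\gamma$, and Lemma 2 applies. ∎
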